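\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTM}{\mathrm{OPT}_{\mathrm{Markov}}}
\newcommand{\NoSig}{\mathrm{NoSig}}
\newcommand{\ER}{\exists\mathbb{R}}

\title{The Complexity of Persuading a Far-sighted Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian persuasion in a discounted Markov decision process, where an informed principal sends signals to a far-sighted agent. Gan, Majumdar, Radanovic, and Singla showed that optimal Markovian signaling is NP-hard to approximate within a polynomial factor. We show that no approximation is possible at all: it is NP-hard to tell whether the principal can obtain their maximum reward with certainty or can obtain nothing. Moreover, deciding whether Markovian signaling has any benefit is complete for the existential theory of the reals. Both results hold with two actions and two external parameters. In contrast, for non-negative rewards we compute an exactly incentive compatible one-memory strategy that obtains a $1-\epsilon$ fraction of the optimum over all history-dependent strategies. The running time is polynomial in the input size, in $1/\epsilon$, and in the ratio of the principal's effective horizon to the agent's. In particular, with a common discount factor, it does not grow with the horizon. Neither of the last two dependencies can be dropped: high-precision approximation is PSPACE-complete, and the number of signals needed grows polynomially with the ratio of the horizons.
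\end{abstract}

\section{Introduction}

A party that holds information can steer a party that acts. A navigation service, for instance, sees the traffic and decides what to tell a driver. When the interaction lasts for many steps, the driver weighs today's advice against the advice they expect tomorrow, so the service cannot design its messages one state at a time.

\citet{gan22} modeled this situation by a Markov decision process (MDP) whose rewards depend on an external parameter. A \emph{principal} observes the parameter and commits to a signaling strategy, and an \emph{agent} chooses the actions. Their main theorem concerns a \emph{far-sighted} agent: unless P${}={}$NP, the principal's gain from an optimal Markovian strategy cannot be approximated within a factor $1/\lambda^{1-\epsilon}$, where $\lambda$ is the number of states with an uncertain parameter. As a remedy, they gave a threat-based strategy with one step of memory, which need not be optimal. This leaves open how hard the Markovian problem really is, and how well the principal can do with memory. We answer both questions.

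For Markovian strategies, we show that the polynomial factor can be replaced by \emph{any} factor. It is NP-hard to distinguish payoff $1$ from payoff $0$ in instances where all payoffs lie in $[0,1]$ (Theorem~\ref{thm:gap}). This is the largest possible gap, both multiplicatively and additively. We then determine the exact complexity. Deciding whether some Markovian strategy does better than silence is complete for $\ER$, the class of problems reducible to the solvability of polynomial equations and inequalities over the reals (Theorem~\ref{thm:er}).

With memory the situation is reversed. Let $\gamma$ and $\tg$ be the discount factors of the principal and the agent, and let
\[
\kappa=\max\left\{1,\ \frac{1-\tg}{1-\gamma}\right\}.
\]
For non-negative principal's rewards, we compute a one-memory strategy that is within a factor $1-\epsilon$ of the best history-dependent strategy, in time polynomial in the input size, $1/\epsilon$, and $\kappa$ (Theorem~\ref{thm:fptas}). The agent's incentive constraints hold exactly. This is a fully polynomial-time approximation scheme (FPTAS) whenever $\tg\ge\gamma$, even if the discount factors are exponentially close to $1$. Finally, we show that $1/\epsilon$ cannot be improved to $\log(1/\epsilon)$ unless P${}={}$PSPACE (Theorem~\ref{thm:pspace}), and that one-memory strategies may need $\kappa^{\Omega(1)}$ signals (Proposition~\ref{prp:memory}).

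\subsection{Related Work}

Bayesian persuasion is due to \citet{kg11}. The closest follow-ups to \citet{gan22} consider a finite horizon. \citet{bern23} proved constant-factor hardness for Markovian strategies backed by a threat, and computed history-dependent strategies that are approximately incentive compatible. \citet{gan23} achieved exact incentive compatibility with an additive error $\epsilon$, in a more general model and in time polynomial in $1/\epsilon$ and the horizon. For infinite-horizon games with several agents, \citet{gm25} gave an algorithm that relaxes the incentive constraints and is polynomial in $1/(1-\gamma)$; they also proved inapproximability results for that setting. Truncating the horizon and applying the method of \citet{gan23} would give an additive guarantee in our model, in time polynomial in $1/(1-\gamma)$. What is new in Theorem~\ref{thm:fptas} is the multiplicative guarantee and the removal of this dependence.

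Exact or high-precision algorithms are known for planning with participation constraints and for commitment in turn-taking stochastic games \citep{zcc22,zcc23}. Theorem~\ref{thm:pspace} shows that they are unlikely to extend to persuasion. It applies to finite horizons too, and hence to the models of \citet{bern23} and \citet{gan23}.

Several ingredients are borrowed. Promised utilities as a state variable go back at least to \citet{ss87} and underlie all the algorithms above. Punishing by silence is the threat of \citet{gan22}, who also reduced from independent set. The fact that the shadow price of a promise only rises over time is familiar from contract theory \citep{ray02,mm19}; we use it to bound rounding errors. Polynomials have been encoded in games with imperfect recall \citep{gps20}, and $\ER$-completeness is known for stationary Nash equilibria of stochastic games \citep{hs20}. The link between subset sum and variance minimization in MDPs appears in \citet{mt11}.

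\section{The Model}

We use the model of \citet{gan22}. An instance $\M$ consists of finite sets $S$, $A$, and $\Theta$ of states, actions, and external parameters; transition probabilities $P(s,a,s')$; priors $\mu_s\in\Delta(\Theta)$; rewards $R(s,\theta,a)$ for the principal and $\widetilde R(s,\theta,a)$ for the agent; an initial distribution $\mathbf z$; and discount factors $\gamma,\tg\in(0,1)$. All numbers are rationals written in binary, and $|\M|$ is the total encoding length.

In state $s$, a fresh parameter $\theta\sim\mu_s$ is shown to the principal, who sends a signal. The agent takes an action $a$, rewards are generated, and the next state is drawn from $P(s,a,\cdot)$. The agent sees the states and the signals. Each player's payoff is their expected discounted cumulative reward.

\subsection{Signaling Strategies}

The principal commits to a strategy and the agent best responds, breaking ties as the principal advises. In general, the distribution of the signal may depend on the entire history, and $\OPT$ denotes the supremum of the principal's payoff over all strategies. A \emph{one-memory} strategy depends only on $s$, $\theta$, and the previous signal and action. A strategy whose signals advise actions is \emph{incentive compatible} (IC) if following the advice is a best response.

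A \emph{Markovian} strategy depends only on $s$ and $\theta$, and the agent responds to it with a stationary policy. It suffices to consider IC Markovian strategies whose signals are actions \citep[Appendix~B]{gan22}. We denote their optimal payoff by $\OPTM$. Finally, $\NoSig$ is the principal's payoff when no information is given.

\subsection{Binary Instances}
\label{sc:binary}

An instance is \emph{binary} if $A=\Theta=\{-1,1\}$ and all priors are uniform. A \emph{guessing state with stake $c$} is a state in which the agent's reward is $c\,\theta a$. In our constructions, unspecified rewards are $0$, and the play \emph{ends} by moving to an absorbing state without rewards.

Our three reductions produce acyclic binary instances, which we describe without discounting. This loses nothing. By subdividing transitions with dummy states, we can ensure that every non-absorbing state is reachable at only one time $t$. We then divide the players' rewards in that state by $\gamma^t$ and $\tg^t$, respectively. Hence the reductions work for every fixed $\gamma,\tg\in(0,1)$.

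\section{When Strategy is Markovian}

\subsection{Inapproximability}

The idea of our first reduction is to concentrate the principal's payoff in a single decision of the agent, and to let the agent's own planning verify a solution to a hard problem. We write $y^+=\max\{y,0\}$.

\begin{theorem}
\label{thm:gap}
For any fixed $\gamma,\tg\in(0,1)$, it is NP-hard to distinguish $\OPTM=1$ from $\OPTM=0$. This holds for binary instances that end after three steps, in which $\NoSig=0$ and the principal's cumulative reward is always $0$ or $1$, and it holds under any tie-breaking rule. Hence, unless P${}={}$NP, no polynomial-time algorithm finds a Markovian strategy with any positive approximation ratio, or with any additive error below $1$.
\end{theorem}

\begin{proof}
Given a graph $(N,E)$ and an integer $k\ge1$, we ask whether there is an independent set of size $k$. Let $D=|N|+2|E|$, and create the following states.
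\begin{itemize}
\item For each $v\in N$, a guessing state $s_v$ with stake $1$, after which the play ends.
\item For each $v\in N$, a state $s'_v$, in which the agent either ends the play, or pays $1/2$ and moves to $s_v$.
\item For each $\{u,v\}\in E$, a state $s'_{uv}$, in which the agent either ends the play, or pays $1/2$ and moves to $s_u$ or $s_v$ with equal probability.
\item An initial state. Action $1$ gives the principal reward $1$ and leads to each $s'_v$ with probability $1/D$. Action $-1$ gives the agent reward $(k-\frac12)/(2D)$ and leads to each $s'_{uv}$ with probability $2/D$. With the remaining probability the play ends.
\end{itemize}
Under a Markovian strategy, the agent's value in $s_v$ is $(1+y_v)/2$ for some $y_v\in[-1,1]$. Full information gives $y_v=1$ and no information gives $y_v=-1$. The values of $s'_v$ and $s'_{uv}$ are then $y_v^+/2$ and $(y_u+y_v)^+/4$. So the agent's advantage from action $1$ in the initial state is $(f(y)-k+\frac12)/(2D)$, where
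\[
f(y)=\sum_{v\in N}y_v^+-\sum_{\{u,v\}\in E}(y_u+y_v)^+ .
\]
If there is an independent set of size $k$, the principal reveals $\theta$ exactly at its nodes. Then $f(y)=k$, and the agent strictly prefers action $1$.

Suppose there is none, and consider the subgraph induced by $\{v:y_v>0\}$. The term $y_v^+$ of each non-isolated node is cancelled by the term of an incident edge. The isolated nodes are independent, so $f(y)\le k-1$, and the agent strictly prefers action $-1$. The same preference holds in either case without signals, when $f(y)=0$.

The payoff of a given Markovian strategy can be computed in polynomial time, so the last claim follows.
\end{proof}

\subsection{Exact Complexity}

The problem is in fact unlikely to be in NP. Recall that $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$.

\begin{theorem}
\label{thm:er}
Deciding whether $\OPTM>\NoSig$ is $\ER$-complete. This holds even for binary instances and any fixed $\gamma,\tg\in(0,1)$.
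\end{theorem}

Thus it is $\ER$-hard to estimate the gain from Markovian signaling within any factor. The proof, in Appendix~\ref{app:er}, shows that the principal's payoff can simulate a polynomial on the unit cube. Indifference conditions of the agent force different states to use the same probability, and a chain of such states multiplies probabilities.

\section{When Strategy has Memory}

We now compete with all history-dependent strategies.

\begin{theorem}
\label{thm:fptas}
Suppose that $R\ge0$. Given $\epsilon\in(0,1)$, an IC one-memory strategy with payoff at least $(1-\epsilon)\cdot\OPT$ can be computed in time polynomial in $|\M|$, $1/\epsilon$, and $\kappa$.
\end{theorem}

For rewards of arbitrary sign, shifting them gives additive error $\epsilon(\max R-\min R)/(1-\gamma)$. The instances of Theorem~\ref{thm:gap} have $R\ge0$, so one step of memory makes the difference between no approximation and an FPTAS.\footnote{\citet{gan22} remark that their hardness result extends to $k$-memory strategies by inserting dummy states. That argument does not cover strategies that read their own previous signal, since signals can relay information through the dummy states.}

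\subsection{Regret Budgets}

Let $V^*$ and $\overline V$ be the agent's optimal value functions with full information and with no information. Both are obtained by solving ordinary MDPs. Define
\begin{align*}
Q^*(s,\theta,a)&=\widetilde R(s,\theta,a)+\tg\,\E_{s'\sim P(s,a,\cdot)}V^*(s'),\\
r(s,\theta,a)&=\max_{b\in A} Q^*(s,\theta,b)-Q^*(s,\theta,a),\\
\bar r(s,\theta,a)&=r(s,\theta,a)+\tg\,\E_{s'\sim P(s,a,\cdot)}\big[V^*(s')-\overline V(s')\big].
\end{align*}
We call $r$ the \emph{regret}, and note that $\bar r\ge r\ge0$. By telescoping, the agent's payoff from state $s$ always equals $V^*(s)$ minus their expected discounted regret. Taking action $a$ and then acting optimally without signals incurs discounted regret $\bar r(s,\theta,a)$.

Let $L=1+\max_s(V^*(s)-\overline V(s))$. The principal will keep a \emph{budget} $\ell\in[0,L]$, which is a promised upper bound on the agent's future regret. A \emph{plan} at $(s,\ell)$ is a distribution of $(\theta,a,s',\ell')\in\Theta\times A\times S\times[0,L]$ such that $\theta\sim\mu_s$, the conditional distribution of $s'$ given $(\theta,a)$ is $P(s,a,\cdot)$, and
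\begin{align}
\E\big[r(s,\theta,a)+\tg\ell'\big]&\le\ell, \label{eq:budget}\\
\E\big[\mathbf 1\{a=a'\}\cdot\big(r(s,\theta,a)+\tg\ell'-\bar r(s,\theta,b)\big)\big]&\le0\qquad\text{for all }a',b\in A. \label{eq:ic}
\end{align}
A plan is \emph{safe} if it has zero regret and $\ell'=0$. Safe plans exist at every $(s,\ell)$, and they are the only plans at $(s,0)$. Plans can be mixed, and a plan at $(s,\ell)$ is also a plan at any larger budget.

\begin{lemma}
\label{lmm:plans}
Fix any strategy and best response. Let $\mathcal F_t$ be the agent's information just before the signal of step $t$, and let $\ell_t$ be their expected discounted regret from step $t$ on, given $\mathcal F_t$. Almost surely, $\ell_t\in[0,L]$, and the distribution of $(\theta_t,a_t,s_{t+1},\ell_{t+1})$ given $\mathcal F_t$ is a plan at $(s_t,\ell_t)$.
\end{lemma}

\begin{proof}
The agent can ignore all signals from step $t$ on, so $\ell_t\le L$. Constraint~\eqref{eq:budget} holds with equality by the tower rule. If \eqref{eq:ic} failed for some $a',b$ with positive probability, the agent would gain by replacing $a'$ with $b$ on that event and ignoring the signals afterwards.
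\end{proof}

\subsection{LP Formulation}

Let $\Lambda\subset[0,L]$ be a finite set containing $0$ and $L$. Consider the single-agent MDP $\M_\Lambda$ with states $S\times\Lambda$, whose actions are the plans with $\ell'\in\Lambda$. Its rewards are given by $R$, its discount factor is $\gamma$, and it starts at $(s,L)$ with $s\sim\mathbf z$. Let $\OPT_\Lambda$ be its optimal value.

\begin{lemma}
\label{lmm:lp}
An IC one-memory strategy with payoff $\OPT_\Lambda$ can be computed in time polynomial in $|\M|$ and the encoding length of $\Lambda$.
\end{lemma}

\begin{proof}
A plan matters only through its marginals $x$ on $(\theta,a)$ and $y$ on $(a,s',\ell')$. Scale them by the discounted frequency $d_{s\ell}$ of the state $(s,\ell)$. The standard occupancy-measure linear program (LP) for $\M_\Lambda$ then maximizes $\sum x_{s\ell}(\theta,a)R(s,\theta,a)$ over $d,x,y\ge0$, subject to
\begin{gather*}
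\sum_a x_{s\ell}(\theta,a)=d_{s\ell}\,\mu_s(\theta),\qquad
\sum_{\ell'}y_{s\ell}(a,s',\ell')=P(s,a,s')\sum_\theta x_{s\ell}(\theta,a),\\
d_{s'\ell'}=z_{s'}\mathbf 1\{\ell'=L\}+\gamma\sum_{s,\ell,a}y_{s\ell}(a,s',\ell'),
\end{gather*}
and to \eqref{eq:budget} and \eqref{eq:ic} multiplied by $d_{s\ell}$, which are linear. Dividing an optimal solution by $d_{s\ell}$ gives an optimal stationary choice of plans. Where $d_{s\ell}=0$ we use a safe plan.

At $(s,\ell)$, the principal draws $a$ given $\theta$ according to $x_{s\ell}$, and sends the signal $(s,\ell,a)$. If the agent obeys, then in the next state $s'$ the principal draws $\ell'$ according to $y_{s\ell}(a,s',\cdot)$. Otherwise, the principal sends a fixed signal $g_0$ and repeats it forever. This is a one-memory strategy.

By iterating \eqref{eq:budget}, the discounted regret of an obedient agent from $(s,\ell)$ is at most $\ell$. So obeying advice $a$ costs at most $\E[r(s,\theta,a)+\tg\ell'\mid a]$, whereas taking $b\ne a$ costs at least $\E[\bar r(s,\theta,b)\mid a]$. By \eqref{eq:ic}, the strategy is IC.
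\end{proof}

The algorithm for Theorem~\ref{thm:fptas} solves this LP once, on a grid of floating-point numbers
\begin{equation}
\label{eq:grid}
\Lambda=\{L\cdot2^{-j}\cdot i/I:\ 0\le i\le I,\ 0\le j\le J\}.
\end{equation}
The difficulty is to show that polynomial $I$ and $J$ suffice, although the play may last exponentially long. We cannot afford a rounding error in every step. Instead, we show that some near-optimal sequence of plans has budgets whose logarithms have polynomial \emph{total variation}. The variance introduced by randomized rounding is proportional to this variation rather than to the number of steps. The proof is in Appendix~\ref{app:fptas}.

\subsection{Limits of Approximation}

The dependence on $1/\epsilon$ in Theorem~\ref{thm:fptas} cannot be made polylogarithmic unless P${}={}$PSPACE.

\begin{theorem}
\label{thm:pspace}
Fix any $\gamma,\tg\in(0,1)$. Given a binary instance with $\NoSig=0$ and an integer $n$ in unary, it is PSPACE-hard to distinguish $\OPT=2^{-n}$ from $\OPT=0$. Conversely, for every instance, $\OPT$ can be computed to within $2^{-n}$ in space polynomial in $|\M|$ and $n$.
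\end{theorem}

The reduction uses rewards of both signs. Adding a constant to them shows that $(1-\epsilon)$-approximation is PSPACE-hard for $R\ge0$ when $\epsilon$ is given in binary.

The dependence on $\kappa$ is unavoidable for any algorithm that writes down a one-memory strategy.

\begin{proposition}
\label{prp:memory}
For every integer $h\ge8$, there is an instance with $R\ge0$, $|\M|=O(\log h)$, and $\kappa=h^4/2$, in which every one-memory strategy with at most $h$ signals obtains only an $O(1/h)$ fraction of $\OPT$.
\end{proposition}

The proofs are in Appendices~\ref{app:pspace} and~\ref{app:memory}.

\section{Conclusion}

Against a far-sighted agent, optimal Markovian signaling is $\ER$-complete and admits no approximation. One step of memory yields an FPTAS with respect to all strategies, provided that $\kappa$ is polynomially bounded, while high precision is PSPACE-complete. One case remains open. When $\kappa$ is exponentially large, Proposition~\ref{prp:memory} rules out explicit one-memory strategies of polynomial size, but not succinctly described strategies or efficient approximation of the value.

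\appendix

\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:er}}
\label{app:er}

The benchmark $\NoSig$ is computable in polynomial time, by optimizing the principal's payoff over the actions that are optimal for the uninformed agent. Introduce real variables for the advice probabilities and for both players' state values. The value equations and the IC conditions are polynomial in these variables, so the problem is in $\ER$.

For hardness we use the following lemma. It is a known type of statement \citep[see][]{ss24}, and we include the short derivation.

\begin{lemma}
\label{lmm:poly}
It is $\ER$-hard to decide whether an integer polynomial of degree at most $4$ is positive somewhere on the unit cube.
\end{lemma}

\begin{proof}
It is $\ER$-hard to decide whether equations of the forms $x=1$, $x+y=z$, and $xy=1$ have a common solution with all variables in $[1/2,2]$ \citep{aam22}. After rescaling and summing squares, this asks whether an integer polynomial $f\ge0$ of degree at most $4$ has a zero on the unit cube. If it has none, then $f\ge2^{-2^k}$ on the cube, where $k$ is a fixed polynomial in the size of $f$ \citep{sol91,ss24}. Let $y_0=1/4$, introduce variables $y_1,\dots,y_k\in[0,1]$, and set
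\[
p(x,y)=y_k^2-16\sum_{i=1}^k(y_i-y_{i-1}^2)^2-f(x),
\]
clearing denominators. If $f(x)=0$, then $y_i=y_{i-1}^2$ makes $p$ positive. Conversely, suppose $p(x,y)>0$. Then $y_i\le y_{i-1}^2+y_k/4$, so $2y_i\le\max\{(2y_{i-1})^2,y_k\}$. By induction, $2y_i\le\max\{2^{-2^i},y_k\}$. Hence $f(x)<y_k^2<2^{-2^k}$, and $f$ has a zero.
\end{proof}

\subsubsection*{The Reduction}

Let $p=\sum_m c_m m$ be such a polynomial, scaled so that $\sum_m|c_m|=1$. We regard a monomial $m$ as a sequence of at most four variables, and write $vm$ for the sequence $m$ preceded by the variable $v$. For all such sequences and all $\sigma\in\{-1,1\}$, create the following states. A \emph{fine} is a reward of $-K$ for the principal.
\begin{itemize}
\item In $s_\varnothing^\sigma$, the principal receives the \emph{final reward} $\sigma$, and the play ends.
\item Each $s_{vm}^\sigma$ is a guessing state with stake $1$, in which action $a$ leads to $s_m^{\sigma a}$. The outcome $(\theta,a)=(1,-1)$ is fined.
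\item For each $s_{vm}^\sigma$ there are two \emph{test} states. In both, action $1$ leads to $s_{vm}^\sigma$ or ends the play, with equal probability, and action $-1$ leads to $s_v^{-\sigma}$ or $s_m^\sigma$, with equal probability. One test fines action $1$ and the other fines action $-1$. Let $J$ be the number of tests, and let $K=144J$.
\item A \emph{hub} leads to each $s_m^{\operatorname{sgn}c_m}$ with probability $|c_m|/2$, and to each test with probability $1/(2J)$.
\item In the initial state, the agent either ends the play with reward $1/2$, or moves to a guessing state with stake $1$ that is followed by the hub.
\end{itemize}

\subsubsection*{Correctness of the Reduction}

Without signals the agent ends the play at once, so $\NoSig=0$. Revealing $\theta$ in the state before the hub makes the agent enter, whatever happens later. It therefore suffices to show that the principal's best IC payoff from the hub is $\frac12\max_x p(x)$. Let $V$ denote the agent's value function.

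\paragraph{Lower bound.}
Fix $x$ in the cube. In $s_{vm}^\sigma$, advise $1$ if $\theta=1$, and advise $1$ with probability $x_v$ if $\theta=-1$. Then $\E[\theta a]=1-x_v$ and $\E[a]=x_v$. In each test, advise the action that is not fined.

We have $V(s_m^\sigma)=\sum_{v\in m}(1-x_v)$ for both signs, counting variables with multiplicity. So the agent is indifferent in all tests, and the advice is IC. No fine is incurred, and the expected final reward from $s_m^\sigma$ is $\sigma m(x)$. The contributions of the tests cancel under $\sigma\mapsto-\sigma$, and the payoff from the hub is $p(x)/2$.

\paragraph{Upper bound.}
Fix any IC advice. If some test takes its fined action with probability at least $1/2$, the payoff from the hub is at most $1-K/(4J)<-1\le\frac12\max_xp(x)$. So assume otherwise. Then each of the two actions is optimal in one test of every pair, which gives
\[
V(s_{vm}^\sigma)=V(s_v^{-\sigma})+V(s_m^\sigma).
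\]
Taking $m=\varnothing$, we can write $V(s_v^{1})=V(s_v^{-1})=1-x_v$ with $x_v\in[0,1]$. By induction, $V(s_m^{1})=V(s_m^{-1})$ for all $m$. Therefore $\E[\theta a]=1-x_v$ in every state $s_{vm}^\sigma$. Since $\theta$ is uniform, in that state
\[
\E[a]=1-\E[\theta a]-4\Pr[\theta=1,a=-1]=x_v-4\Pr[\theta=1,a=-1].
\]
Let $e$ be the largest probability of a fine in any single state. By induction, the expected final reward from $s_m^\sigma$ is within $4e|m|\le16e$ of $\sigma m(x)$. Fined actions in a test change its expected final reward by at most $2e$. So the expected final reward from the hub is at most $p(x)/2+18e$.

On the other hand, every state with a fine is reached from the hub with probability at least $\frac1{2J}\cdot\frac12\cdot\frac12$. The expected fines thus amount to at least $Ke/(8J)=18e$, and the payoff is at most $p(x)/2$. \qed

\subsection{Proof of Theorem~\ref{thm:fptas}}
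\label{app:fptas}

Let $C=\max R/(1-\gamma)$. The main work is the following lemma.

\begin{lemma}
\label{lmm:grid}
Let $R\ge0$, $\epsilon\in(0,1/4)$, and let $N$ be a positive integer. We can compute $I$ polynomial in $|\M|,N,\kappa,1/\epsilon$ and $J$ polynomial in $|\M|,N,\kappa$ such that the grid \eqref{eq:grid} satisfies
\[
\OPT_\Lambda\ge(1-3\epsilon)\,\OPT-5C\,2^{-N}.
\]
\end{lemma}

We first deduce the theorem. Let $F^0$ be the optimal value function of $\M_{\{0,L\}}$. Write $\hat\ell=L$ if $\ell>0$, and $\hat\ell=0$ otherwise. Any plan at $(s,\ell)$ becomes an action of $\M_{\{0,L\}}$ at $(s,\hat\ell)$ once $\ell'$ is rounded to $\{0,L\}$ at random, preserving its mean. So if $F^0(s,\hat\ell)=0$, the plan has zero reward and $F^0(s',\widehat{\ell'})=0$ almost surely. By Lemma~\ref{lmm:plans} and induction, $\OPT_{\{0,L\}}=0$ implies $\OPT=0$, in which case any IC strategy is optimal.

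Otherwise, $\OPT\ge\OPT_{\{0,L\}}\ge2^{-\mathrm{poly}(|\M|)}$, since $\OPT_{\{0,L\}}$ is the positive value of an LP of polynomial size. Hence a polynomial $N$ gives $5C2^{-N}\le\epsilon\,\OPT$. Lemmas~\ref{lmm:lp} and~\ref{lmm:grid} then give the ratio $1-4\epsilon$, and rescaling $\epsilon$ proves the theorem.

It remains to prove Lemma~\ref{lmm:grid}. We construct a near-optimal \emph{reference process}, bound its variation, and then track it on the grid.

\subsubsection*{The Reference Process}

We perturb the principal's discount factor so that it is usually below the agent's. The perturbation is used only in the analysis. Let $k=\lceil N/\epsilon\rceil+1$ and $\beta=1/(2k^2\kappa)$. Let $X_0,X_1,\dots$ be independent copies of a variable $X$ that equals $\beta$ with probability
\[
q=\frac{1-\tg}{1-\tg+\beta},
\]
and equals $\tg-1$ otherwise. We call the first outcome a \emph{reset}. Note that $\E X=0$ and $\E X^2=\beta(1-\tg)$. Consider the equation
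\begin{equation}
\label{eq:bellman}
F_s(\ell)=\max\ \E\big[R(s,\theta,a)+\gamma(1+X)F_{s'}(\ell')\big].
\end{equation}
The maximum is over plans at $(s,\ell)$, where $X$ is independent of $(\theta,a,s')$ but $\ell'$ may depend on $X$.

The right side is a $\gamma$-contraction in $F$. It preserves the class of bounded, non-negative, non-decreasing, concave, upper semicontinuous functions. Indeed, for such $F$, Jensen's inequality lets us take $\ell'$ to be a function of $(a,s',X)$. The feasible pairs of a budget and a plan then form a compact set in finite dimension, on which the objective is upper semicontinuous. So the maximum is attained and is upper semicontinuous in $\ell$. It is concave and non-decreasing because plans can be mixed and remain feasible at larger budgets. The class is closed under uniform limits, so \eqref{eq:bellman} has a solution $F$ in it. By Lemma~\ref{lmm:plans}, $\OPT\le\sum_s z_sF_s(L)$.

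Let $\ell_s^*$ be the least maximizer of $F_s$. The reference process $(s_t,\ell_t)$ starts with $s_0\sim\mathbf z$ and $\ell_0=\ell^*_{s_0}$. It always uses a maximizer of \eqref{eq:bellman} in which $\ell'$ is a function of $(a,s',X)$ and $\ell'\le\ell^*_{s'}$. The last requirement is harmless, since lowering $\ell'$ preserves \eqref{eq:budget} and \eqref{eq:ic}. Let $R_t$ and $r_t$ be its reward and regret in step $t$, and let $U=\E\sum_t\gamma^tR_t$.

With $M_t=\prod_{i<t}(1+X_i)$, we have $\OPT\le\E\sum_t\gamma^tM_tR_t$. Since $kX\le1$,
\[
\E(1+X)^k\le\E e^{kX}\le1+k^2\E X^2\le1+(1-\gamma)/2,
\]
so $\sum_t\gamma^t\E M_t^k\le2/(1-\gamma)$. Also, $M_t\le1+\epsilon+M_t^k/(1+\epsilon)^{k-1}\le1+\epsilon+2^{-N}M_t^k$. Therefore
\begin{equation}
\label{eq:reference}
\OPT\le(1+\epsilon)U+2C2^{-N}.
\end{equation}

\begin{lemma}
\label{lmm:monotone}
If $t<t'$, $s_t=s_{t'}$, and none of $X_t,\dots,X_{t'-1}$ is a reset, then $\ell_{t'}\le\ell_t$.
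\end{lemma}

\begin{proof}
For $\ell>0$, let $\lambda_s(\ell)$ be the left derivative of $F_s$. It is finite, non-increasing in $\ell$, and positive for $\ell<\ell_s^*$. Suppose the plan at $(s,\ell)$ has an outcome of probability $p>0$ that leads to $(s',\ell')$ with $\ell'>0$ and no reset. Lowering $\ell'$ by a small $h$ on this outcome gives a plan at $(s,\ell-\tg ph)$. As $1+X=\tg$ on this outcome,
\[
F_s(\ell)-F_s(\ell-\tg ph)\le\gamma\tg p\,\big(F_{s'}(\ell')-F_{s'}(\ell'-h)\big).
\]
Hence $\lambda_s(\ell)\le\gamma\lambda_{s'}(\ell')$.

Now suppose $\ell_{t'}>\ell_t$, and let $s=s_t$. A zero budget stays zero, so $\ell_t,\dots,\ell_{t'}$ are all positive. Since $\ell_t<\ell_{t'}\le\ell_s^*$, we get $0<\lambda_s(\ell_t)\le\gamma^{t'-t}\lambda_s(\ell_{t'})\le\gamma\lambda_s(\ell_t)$, a contradiction.
\end{proof}

\subsubsection*{Variation of the Budget}

Let $T=\lceil N/(1-\gamma)\rceil$, so that $\gamma^T\le2^{-N}$. Let $r_{\min}$ be the minimum of $1$ and all positive values of $r$. Choose a power of two $\xi\le2^{-N}\tg^Tr_{\min}$, and let $H=\ln(1+L/\xi)$. Although $T$ may be exponential,
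\[
T(1-\tg)\le(N+1)\kappa,\qquad \ln(1/\tg)=O(|\M|)\cdot(1-\tg),\qquad q\le(1-\tg)/\beta.
\]
So we can take $\log(1/\xi)$ and $H$ polynomial in $|\M|$, $N$, and $\kappa$. We can also choose an integer $B\ge4B_0+1$ that is polynomial in these and $1/\epsilon$, where
\[
B_0=|S|\cdot\big(H+T\ln(1/\tg)+TqH\big).
\]
Let $\E_t$ denote expectation given the reference process up to $(s_t,\ell_t)$. Define
\[
u_t=\ln(\ell_t+\xi),\qquad \hat r_t=\E_t r_t,\qquad Z_t=|u_{t+1}-u_t|+\frac{\hat r_t}{\ell_t+\xi}.
\]

\begin{lemma}
\label{lmm:variation}
With probability at least $1-2^{-N}$, we have $\sum_{t<T}Z_t\le3BN$.
\end{lemma}

\begin{proof}
Let $c_s(t)$ be the budget at the latest visit to $s$ since the last reset, up to and including time $t$, and let $c_s(t)=L$ if there is no such visit. Then $c_{s_t}(t)=\ell_t$. By Lemma~\ref{lmm:monotone}, $c_s(t+1)\le c_s(t)$ unless $X_t$ is a reset. Consider the potential
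\[
\Phi_t=\sum_{s\in S}\ln\big(\min\{\ell_t,c_s(t)\}+\xi\big),
\]
which ranges over an interval of length $|S|H$.

First replace $\ell_t$ by $\ell_{t+1}$, keeping the numbers $c_s(t)$. The term of $s_t$ decreases by exactly $(u_t-u_{t+1})^+$. Every other term is concave and non-decreasing in the budget, and $\E_t\ell_{t+1}\le\ell_t/\tg$ by \eqref{eq:budget}. So it increases by at most $\ln(1/\tg)$ in expectation. Next, update the numbers $c_s$. This increases the potential only at a reset. Hence
\[
\E_t(u_t-u_{t+1})^+\le\E_t[\Phi_t-\Phi_{t+1}]+|S|\ln(1/\tg)+q|S|H .
\]
Summing gives $\E_{t_0}\sum_{t_0\le t<T}(u_t-u_{t+1})^+\le B_0$ for every $t_0$.

The total increase of $u_t$ exceeds its total decrease by at most $H$. Moreover, \eqref{eq:budget} gives $\hat r_t\le(1-\tg)\ell_t+\E_t(\ell_t-\ell_{t+1})^+$, and so
\[
\frac{\hat r_t}{\ell_t+\xi}\le\ln(1/\tg)+\E_t(u_t-u_{t+1})^+.
\]
It follows that $\E_{t_0}\sum_{t_0\le t<T}Z_t\le3B_0+H+T\ln(1/\tg)\le B$. Also, $Z_t\le H+1\le B$.

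Cut the steps before $T$ into blocks, closing a block as soon as its sum exceeds $2B$. Each block has sum at most $3B$. By Markov's inequality, each block is closed with conditional probability at most $1/2$. A total above $3BN$ requires $N$ closed blocks.
\end{proof}

Let $K=3BN$, and let $\tau$ be the first time with $\ell_\tau<\xi$. Call a reference path \emph{good} if $\sum_{t<T}Z_t\le K$ and $r_t=0$ for all $\tau\le t<T$. The expected discounted regret from time $\tau$ is at most $\ell_\tau<\xi$. So the second condition fails with probability at most $\xi/(\tg^Tr_{\min})\le2^{-N}$, and a path is good with probability at least $1-2\cdot2^{-N}$.

\subsubsection*{Tracking on the Grid}

Let $\eta=\epsilon/(8K)$, $I=\lceil32K/(\epsilon\eta^2)\rceil$, and $\delta=2/I$. Let $J$ be the least integer with $L2^{-J}\le\xi/2$. Every $y\in[\xi/2,L]$ lies between adjacent points $y_1\le y\le y_2$ of $\Lambda$ with $y_2-y_1\le\delta y$. By \emph{rounding} $y$ we mean choosing $y_1$ or $y_2$ at random with mean $y$. For every positive $m\in\Lambda$, the variance of the rounding satisfies
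\begin{equation}
\label{eq:variance}
(y-y_1)(y_2-y)\le\delta y\cdot\min\{|y-m|,y\}\le2\delta y^2\,|\ln(y/m)|.
\end{equation}

We define a policy in $\M_\Lambda$, with budgets $m_t$, that is coupled to the reference process. It has three modes. If $\ell_0<\xi$, it starts \emph{copying} with $m_0=0$. Otherwise it starts \emph{tracking}, with $m_0$ the largest grid point not above $(1-\eta)\ell_0$. While tracking, we write $\rho_t=m_t/\ell_t$ and maintain $\rho_t\in[1-2\eta,1]$. Since $\delta\le\eta/2$, we have $\rho_0\in[1-\frac32\eta,1-\eta]$.
\begin{itemize}
\item \emph{Tracking.} With probability $h_t=4\eta\hat r_t/\ell_t\le1$, fail immediately. Otherwise, use the reference step $(\theta_t,a_t,s_{t+1})$. If $\ell_{t+1}<\xi$, set $m_{t+1}=0$ and start copying. If not, let $m_{t+1}$ be the rounding of $\rho_t\ell_{t+1}$. Should this put $\rho_{t+1}$ outside $[1-2\eta,1]$, set $m_{t+1}=0$ instead and fail.
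\item \emph{Copying.} Keep budget $0$. Use the reference step if $r_t=0$. Otherwise, take an action with zero regret for $\theta_t$, and fail.
\item \emph{Failed.} Use safe plans forever.
\end{itemize}

Given the joint past, every step is a plan at the current state and budget $m_t$. This is clear in the last two modes, where the plans are safe. In a tracking step without immediate failure, the conditional mean of $m_{t+1}$ given the reference step is at most $\rho_t\ell_{t+1}\le\ell_{t+1}$. So \eqref{eq:ic} is inherited, and the left side of \eqref{eq:budget} is at most
\[
\hat r_t+\rho_t(\ell_t-\hat r_t)\le m_t+2\eta\hat r_t\le(1+h_t)\,m_t,
\]
using $\rho_t\ge1/2$. Mixing with a safe plan with probability $h_t$ preserves \eqref{eq:ic} and reduces this bound to $(1-h_t^2)m_t\le m_t$. Values in $\M_\Lambda$ are non-decreasing in the budget, so this policy earns at most $\OPT_\Lambda$.

Now condition on a good reference path. Copying does not fail before time $T$. Immediate failures have total probability at most $\sum_th_t\le8\eta K=\epsilon$, the sum being over $t<\min\{\tau,T\}$.

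For the remaining failures, note that the rounded ratios $\rho_t$, stopped when tracking ends, form a martingale. For budgets at least $\xi$ we have $|\ln(\ell_{t+1}/\ell_t)|\le2|u_{t+1}-u_t|$. So \eqref{eq:variance}, with $y=\rho_t\ell_{t+1}$ and $m=m_t$, bounds the conditional variance of each increment by $4\delta Z_t$. Leaving $[1-2\eta,1]$ requires a deviation of at least $\eta/2$ from $\rho_0$. By Kolmogorov's maximal inequality, this happens before time $T$ with probability at most $16\delta K/\eta^2\le\epsilon$.

Thus, on every good path, the policy collects the first $T$ reference rewards with probability at least $1-2\epsilon$. Paths that are not good and steps from $T$ on contribute at most $3C2^{-N}$ to $U$. As $R\ge0$,
\[
\OPT_\Lambda\ge(1-2\epsilon)\big(U-3C2^{-N}\big).
\]
Together with \eqref{eq:reference}, this proves Lemma~\ref{lmm:grid}. \qed

\subsection{Proof of Theorem~\ref{thm:pspace}}
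\label{app:pspace}

For the upper bound, shift the rewards so that $R\ge0$, and apply Lemma~\ref{lmm:grid} with exponentially small $\epsilon$ and polynomial $N$. The grid is exponentially large, but its points have polynomial length. As $\gamma$ is fixed, polynomially many steps of value iteration approximate $\OPT_\Lambda$ to the required precision. The actions at a state of $\M_\Lambda$ form a polytope in $(x,y)$ with polynomially many constraints besides non-negativity. Its vertices therefore have polynomial support and polynomial length. Evaluating the iteration depth-first, by enumerating these vertices and rounding the returned values, takes polynomial space.

For hardness we use \emph{subset-sum games}. There are $n$ rounds, natural numbers $c_i^{1}$ and $c_i^{-1}$ for each round $i$, and a target $\tau$. A sign $\sigma_i$ is chosen in round $i$, by the universal player if $i$ is odd and by the existential player if $i$ is even. The existential player wins if $\sum_ic_i^{\sigma_i}=\tau$. Deciding whether they have a winning strategy is PSPACE-complete \citep{tra06,fj15}.

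\subsubsection*{The Reduction}

Let $C=1+\sum_i\max_\sigma c_i^\sigma$. Write $c_i=c_i^{\sigma_i}$, and define
\[
p_i=2^iC+c_i,\qquad \Pi_j=\sum_{i\le j}p_i,\qquad y_i=2(C-c_i).
\]
Note that $p_j>\Pi_{j-1}$ and $0\le y_j\le2C$. Expanding both sides shows that
\begin{equation}
\label{eq:square}
\sum_j\Pi_jy_j=-\Big(\sum_jc_j-\tau\Big)^2+\sum_j\psi_j(c_j),
\end{equation}
where $\psi_j(c)=(2^{j+2}-4)C(C-c)+2(n-j+1)Cc-c^2-2\tau c+\tau^2/n$.

In the initial state, the agent either ends the play with reward $1/2$, or \emph{enters}. Entering gives the principal $2^{-n}$ and leads to a guessing state with stake $1$, followed by $n$ rounds. Round $i$ has three steps.
\begin{itemize}
\item A \emph{selector} state determines $\sigma_i$, which is a fair coin if $i$ is odd and the agent's action if $i$ is even. The next two states record $\sigma_i$.
\item In a \emph{toll} state, let $X_i=nC\,\theta a$. The agent receives $-2^iX_i$, and the principal receives $2p_iX_i$.
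\item In a \emph{gift} state, let $G_i=y_i\,\theta a$. The agent receives $2^iG_i$, and the principal receives $-\psi_i(c_i)$.
\end{itemize}
An agent without signals gets expected reward $0$ from every state other than the initial one. So they do not enter, and $\NoSig=0$.

\subsubsection*{Correctness of the Reduction}

Let $2^iW_i$ be the agent's total realized reward after toll $i$, and let $Y_i=W_i-2X_i$. For $i<n$ we have $W_i=G_i+2(W_{i+1}-X_{i+1})=G_i+W_{i+1}+Y_{i+1}$, and $W_n=G_n$. Hence
\begin{equation}
\label{eq:W}
W_i=\sum_{j\ge i}G_j+\sum_{j>i}Y_j .
\end{equation}
The principal's total reward from the tolls is therefore
\begin{equation}
\label{eq:tolls}
\sum_ip_i(W_i-Y_i)=\sum_j\Pi_jG_j-\sum_j(p_j-\Pi_{j-1})\,Y_j .
\end{equation}

Consider any strategy and best response, conditioned on entering. On reaching toll $j$, the agent could reverse the action they would have taken and ignore all later signals. This replaces $2^j(W_j-X_j)$ by $2^jX_j$ in expectation. So $Y_j$ has non-negative expectation given the agent's information, which includes $\sigma_1,\dots,\sigma_j$. Since also $G_j\le y_j$, equations \eqref{eq:square} and \eqref{eq:tolls} bound the principal's conditional payoff by
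\begin{equation}
\label{eq:upper}
2^{-n}-\E\Big(\sum_jc_j-\tau\Big)^2 .
\end{equation}

If the universal player has a winning strategy, the coins follow it with probability at least $2^{-n}$. The square is then at least $1$, so \eqref{eq:upper} is at most $0$ and $\OPT=0$.

Suppose the existential player has a winning strategy. The principal advises entering, advises this strategy in the selector states, and reveals $\theta$ in the gift states and the first guessing state. In toll $i$, the principal advises $a=\theta$ with probability $(1+b_i)/2$ and $a=-\theta$ otherwise, where
\[
b_i=\frac1{2nC}\,\E\Big[\sum_{j\ge i}y_j\ \Big|\ \sigma_1,\dots,\sigma_i\Big]\in[0,1].
\]
After any deviation, the principal stops giving information.

Given the history and either advice in toll $i$, the expectation of $2X_i$ is $2nCb_i$. By \eqref{eq:W} and backward induction, so is that of $W_i$, and hence $Y_i$ has conditional expectation $0$. The agent is thus indifferent in the tolls, where their value is non-negative. In the initial state, obeying yields at least $1$ and deviating yields $1/2$. In all other states, obeying yields at least $0$ and deviating at most $0$. So the strategy is IC. It attains \eqref{eq:upper} with a vanishing square, and $\OPT=2^{-n}$. \qed

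\subsection{Proof of Proposition~\ref{prp:memory}}
\label{app:memory}

Let $\zeta=1/h$, $\tg=1/2$, and $\gamma=1-\zeta^4$. The parameter is uniform on $\{-1,1\}$. Until the play ends, the state is a fresh uniform sign $\sigma$ in every step. The agent chooses a guess $a\in\{-1,1\}$, and also whether to \emph{stay} or \emph{quit}. Quitting gives the agent $\theta a$ and ends the play. Staying gives the principal $1$ and the agent $c_\sigma\theta a-\zeta^3/2$, where
\[
c_\sigma=1-\frac1{2(1+\sigma\zeta)}\in(0,1).
\]
The agent's value is always in $[0,2]$, and it is $0$ without signals. Below, $w$ denotes the agent's value before the state is drawn, and $w'$ the same quantity in the next step.

\paragraph{A good strategy.}
The principal promises a value $w$, initially $1/2$. While $w\in(1/4,3/4)$, they set $w'=w+\sigma\zeta^2$ and advise staying. The advised guess is correct with probability $(1+b)/2$, independently of $\theta$, where $b=(1+\sigma\zeta)(w'-\zeta^3)\in[0,1]$. Once $w\notin(1/4,3/4)$, they advise quitting, with a guess that is correct with probability $(1+w)/2$. Deviations end the signals.

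Staying is worth $c_\sigma b+(w'-\zeta^3)/2=b$, which is the value of quitting, and the mean of $b$ over $\sigma$ is $w$. In the last step, obeying is worth $w$ and staying at most $c_\sigma w$. So the promises are kept and the strategy is IC. By Kolmogorov's inequality, the random walk $w$ remains in $(1/4,3/4)$ for $\lfloor h^4/32\rfloor$ steps with probability at least $1/2$. Hence $\OPT=\Omega(h^4)$.

\paragraph{Strategies with few signals.}
Fix a one-memory strategy with at most $h$ signals, and a best response. Before the play ends, $w$ takes at most $2h+1$ values, since it is determined by the previous signal and guess. Let $v$ be the agent's value after a signal, and let $b$ be the absolute value of the posterior mean of $\theta$.

If the agent stays, then $b\le v\le c_\sigma b+(w'-\zeta^3)/2$, which implies $v\le(1+\sigma\zeta)(w'-\zeta^3)$. If the agent quits, the last inequality holds with the convention $w'=2$. Taking expectations given the past and writing $d=w'-w$, we obtain
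\[
\E\big[d+\zeta|d|\big]\ge\zeta^3 .
\]
Let $\phi$ be a convex piecewise linear function on $\mathbb R$ whose slope starts at $1$ and is multiplied by $(1+\zeta)/(1-\zeta)$ at each possible value of $w$. Its slopes are bounded by an absolute constant. At each such value, $\phi(w+d)-\phi(w)\ge\lambda(d+\zeta|d|)$, where $\lambda\ge1$ is the mean of the two adjacent slopes. So $\phi(w)$ increases by at least $\zeta^3$ in expectation in every step, while it stays in a range of length $O(1)$. The expected length of the play, and hence the principal's payoff, is $O(h^3)$. \qed

\end{document}
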